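\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\tO}{\tilde O}

\title{Tight approximation schemes for diversity maximization\\ in doubling metrics}
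\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diversity maximization asks for $k$ points of an $n$-point metric space that are as spread out as possible. Cevallos, Eisenbrand and Morell gave approximation schemes for remote-clique, remote-star and remote-bipartition in doubling dimension $D$, with distances raised to a fixed power $q\ge1$. Their running times are exponential in $\eps^{-D}$.

We determine the correct power of $1/\eps$ for each of the three problems, every $D$ and every $q$. A $(1-\eps)$-approximation can be found in time $O(n\eps^{-D}+k^2)+2^{\tO(\eps^{-\gamma})}$, where $\gamma=2D/(D+2)$ for remote-clique and remote-star, and $\gamma=2D(D+2)/(D^2+2D+4)$ for remote-bipartition. Under the Exponential Time Hypothesis, neither exponent can be lowered. Our reductions also show that all three problems are NP-hard, and have no fully polynomial scheme unless $\mathrm P=\mathrm{NP}$, already for $q=1$ and $D=1$.
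\end{abstract}

\section{Introduction}

Let $(X,d)$ be a metric space with $n$ points, let $2\le k\le n$, and fix a real number $q\ge1$. We look for a $k$-set $T\subseteq X$ that maximizes one of the following functions.
\begin{itemize}
\item \emph{Remote-clique}: $\cl^q(T)=\sum_{\{u,v\}\subseteq T}d^q(u,v)$.
\item \emph{Remote-star}: $\st^q(T)=\min_{u\in T}\sum_{v\in T}d^q(u,v)$.
\item \emph{Remote-bipartition}: $\bp^q(T)=\min_{L\subseteq T,\,|L|=\lfloor k/2\rfloor}\sum_{u\in L,\,v\in T\setminus L}d^q(u,v)$.
\end{itemize}

Cevallos, Eisenbrand and Morell~\cite{CEM} proved that all three problems have a polynomial time approximation scheme (PTAS) when the doubling dimension $D$ is bounded. They round the input to $O(1/\eps)^D$ cells and guess how many points to take from each, which gives $k^{O(1/\eps)^D}$ candidates. For remote-clique with $q=1$ they reduce the time to $O(n(k+\eps^{-D}))+(\eps^{-1}\log k)^{O(\eps^{-D})}k$. Their only hardness result in bounded dimension concerns remote-clique with $q=2$. For $q=1$, even an exact polynomial time algorithm was not excluded.

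\subsection*{Contributions of this paper}

Define
\[
\alpha(D)=\frac{2D}{D+2},\qquad \beta(D)=\frac{2D(D+2)}{D^2+2D+4}.
\]
Then $\alpha(D)<\beta(D)<\min\{D,2\}$. We write $\gamma(D)$ for $\alpha(D)$ in the case of remote-clique and remote-star, and for $\beta(D)$ in the case of remote-bipartition.

\begin{enumerate}
\item We give a deterministic scheme for each problem with running time
\[
O(n\eps^{-D}+k^2)+2^{O(\eps^{-\gamma(D)}\log^5(2/\eps))}
\]
(Theorem~\ref{thm:alg}). The exponential term does not involve $n$ or $k$, and the power of $1/\eps$ in its exponent stays below $2$ in every dimension.
\item We show that $\gamma(D)$ is optimal under the Exponential Time Hypothesis (ETH), for each problem, each $q$ and each value that the doubling dimension can take (Theorem~\ref{thm:hard}). In particular, remote-bipartition is strictly harder than the other two problems.
\item The same reductions prove NP-hardness and rule out a fully polynomial scheme (FPTAS). This settles the hardness entries for doubling metrics that are left blank in \cite[Table~1]{CEM}.
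\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
 & $D=1$ & $D=2$ & $D=3$ & $D\to\infty$ & Optimal under ETH\\
\midrule
All three problems \cite{CEM} & $1$ & $2$ & $3$ & $\infty$ & no\\
Remote-clique, remote-star & $2/3$ & $1$ & $6/5$ & $2$ & yes\\
Remote-bipartition & $6/7$ & $4/3$ & $30/19$ & $2$ & yes\\
\bottomrule
\end{tabular}
\caption{The power of $1/\eps$ in the exponent of the running time. The last two rows are proved in this paper.}
\end{table}

\subsection*{Related work}

Chandra and Halld\'orsson~\cite{CH} studied these problems in general metrics. For remote-clique, approximation schemes are known for $\ell_1$ in fixed dimension~\cite{FM} and for distances of negative type~\cite{CEZ}. Ceccarello et al.~\cite{CPPU} constructed core-sets in doubling metrics. Abboud et al.~\cite{ACLM} gave an $n^{O(\eps^{-4}\log n)}$-time scheme for remote-clique with $q=1$ in arbitrary metrics. We know of no earlier tight bound on the dependence on $\eps$ in doubling metrics.

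Several of our tools come from elsewhere. The grid rounding and the idea of a main cluster with forced outliers are from~\cite{CEM}. The exponent $2D/(D+2)$ is that of the entropy of convex hulls, due to Ball and Pajor~\cite{BP} and Carl~\cite{Carl}, and we obtain it by Maurey's sampling argument. List trimming goes back to Ibarra and Kim~\cite{IK}, and pipage rounding to Ageev and Sviridenko~\cite{AS}. Bender and Krauthgamer~\cite{BK} compare fractional cuts through positive parts and the minimax theorem, as we do in Section~\ref{s:analysis}.

On the hardness side, Charikar, Newman and Nikolov~\cite{CNN} used Hadamard matrices to amplify gaps, and Golowich~\cite{Gol} used a related construction for tight $\eps^{-2}$ exponents in games. Li, Wang and Woodruff~\cite{LWW} showed that absolute values of inner products in logarithmic dimension can encode polynomially many tests. This idea underlies Lemma~\ref{lem:matrix}.

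\subsection*{Further related results and implications}

Our scheme contains a $(1+\eps)$-approximation for min-bisection with exponent $\alpha(D)$, in place of the exponent $D$ in~\cite{CEM}. Its running time is also only singly exponential in a power of $D$ (Remark~\ref{rem:D}), although we do not claim that this power is optimal. Our lower bounds concern general doubling metrics. They do not decide the complexity of the Euclidean case with $q=1$.

\paragraph{Organization of the paper.} Section~\ref{s:prelim} normalizes and rounds the input. Section~\ref{s:alg} presents the scheme and Section~\ref{s:hard} the lower bounds. Routine proofs are collected in Appendix~\ref{s:app}.

\section{Preliminaries}\label{s:prelim}

The \emph{doubling dimension} is the least $D$ such that every ball is covered by $2^D$ balls of half the radius. Thus $2^D$ is an integer, and we may assume $D\ge1$. As in~\cite{CEM}, distinct points may be at distance zero. For $\rho\le1$, a subset of a ball of radius $r$ can be split greedily into at most $(4/\rho)^D$ \emph{cells} of radius $\rho r$, at cost $O((4/\rho)^D)$ per point. Distance evaluations and arithmetic operations take unit time. Hidden constants depend on $q$ and $D$. We often use
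\begin{equation}\label{eq:tri}
d^q(u,v)\le 2^{q-1}\big(d^q(u,z)+d^q(z,v)\big).
\end{equation}

\begin{lemma}\label{lem:center}
Unless all distances vanish, one can find a point $z$ and rescale $d$ in time $O(n+k^2)$ so that the following holds. With $r_u=d(z,u)$ and the \emph{weight} $w(u)=(1+r_u)^q$, every $k$-set has total weight at most $2^qk$. The optimum is $\Omega(k)$ for remote-star and $\Omega(k^2)$ for the other two problems.
\end{lemma}

Split $X$ into the \emph{shells} $\{r_u\le1\}$ and $\{2^{j-1}<r_u\le2^j\}$, $j\ge1$, and split shell $j\ge 0$ into cells of radius $\eps2^j$. This takes time $O(n\eps^{-D})$. Let $P$ be the set of cell centers, so $|P|=O(\eps^{-D}\log k)$. Let the \emph{capacity} $c_p$ be the minimum of $k$ and the size of the cell of $p$.

For $y\in\R^P$ we call $\sum_uy_u$ its \emph{count} and $|y|=\sum_uw(u)|y_u|$ its \emph{weight}. A \emph{solution} is an integer vector $0\le x\le c$ of count $k$, viewed as a multiset. Every solution has weight $O(k)$.

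\begin{lemma}\label{lem:round}
Moving the points of a $k$-set to their cell centers changes each objective by at most $O(\eps)$ times its optimum. Moreover, there is a constant $R_0$ such that the \emph{main cluster} $P_0=\{p\in P:r_p\le R_0\}$ has these properties.
\begin{enumerate}
\item[(a)] The minimum star of every solution is centered in $P_0$.
\item[(b)] We have $\sum_{p\notin P_0}c_p\le k/2$, and every solution that is optimal for remote-bipartition agrees with $c$ outside $P_0$.
\end{enumerate}
\end{lemma}

We also need two standard estimates, see~\cite{LT}. Let $\cH$ be a class of functions bounded by $\rho$, let $N(t)$ be its covering number in the sup norm, and let $\sigma_1,\dots,\sigma_s$ be independent random signs. For any points $u_1,\dots,u_s$, the quantity $\E\sup_{h\in\cH}|\frac1s\sum_i\sigma_ih(u_i)|$ is both
\begin{equation}\label{eq:rad}
O\Big(\rho\sqrt{\log(2|\cH|)/s}\Big)\qquad\text{and}\qquad O\Big(s^{-1/2}\int_0^\rho\sqrt{\log 2N(t)}\,dt\Big).
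\end{equation}
The second bound is Dudley's.

\section{A faster scheme for all three diversity problems}\label{s:alg}

\begin{theorem}\label{thm:alg}
Fix $q\ge1$ and $D\ge1$. For each of the three problems, a deterministic algorithm computes a $(1-\eps)$-approximation in metrics of doubling dimension at most $D$, for any $0<\eps\le1/2$, in time
\[
O(n\eps^{-D}+k^2)+2^{O(\eps^{-\gamma(D)}\log^5(2/\eps))}.
\]
\end{theorem}

It suffices to achieve the factor $1-O(\eps)$ on the rounded instance. There are many solutions, but the objectives can tell only few of them apart. We first quantify this and then compute one representative of each kind.

\subsection{Key structural result}

Let $\cG$ consist of the following functions $P\to[0,1]$: the constant $1$, the function $1/w$, and
\[
g_v(u)=\frac{d^q(u,v)}{w(u)w(v)}\qquad(v\in P).
\]
Let $\cF$ be the convex hull of $\cG\cup-\cG$. Put $\langle f,y\rangle=\sum_uf(u)w(u)y_u$ and $f_+=\max\{f,0\}$, and define the seminorms
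\[
\|y\|=\max_{g\in\cG}|\langle g,y\rangle|,\qquad \|y\|_+=\max_{f\in\cF}|\langle f_+,y\rangle|.
\]
Then $\|y\|\le\|y\|_+\le|y|$, and the count of $y$ is at most $\|y\|$ in absolute value. For the matrix $K=(d^q(u,v))_{u,v\in P}$ we have
\begin{equation}\label{eq:pot}
|(Ky)_v|\le w(v)\|y\|,\qquad |x^\top Ky|\le|x|\,\|y\|.
\end{equation}

\begin{theorem}\label{thm:entropy}
Let $0<\delta\le1/2$ and $\Lambda=\log(2|P|/\delta)$.
\begin{enumerate}
\item[(i)] The set $\{y:|y|\le1\}$ has a $\delta$-net for $\|\cdot\|$ of size $2^{O(\delta^{-\alpha}\Lambda^2)}$.
\item[(ii)] The set $\cF$ has a $\delta$-net for the sup norm that lies in $3\cF$ and can be listed in time $2^{O(\delta^{-\alpha}\Lambda^2)}$.
\item[(iii)] The set $\{y:|y|\le1\}$ has a $\delta$-net for $\|\cdot\|_+$ of size $2^{O(\delta^{-\beta}\Lambda^3)}$.
\end{enumerate}
\end{theorem}

The geometry enters only through the next lemma.

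\begin{lemma}\label{lem:classes}
For $0<\rho\le1$, one can partition $P$ into $M=O(\rho^{-D}\log(2/\rho))$ classes, on each of which every $g\in\cG$ varies by $O(\rho)$. Since $g_v(u)=g_u(v)$, this also splits $\cG$ into $M+2$ classes of diameter $O(\rho)$ in the sup norm.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We start with a general observation. Let $U$ be a finite set split into $M$ classes, let $\bar u$ be a fixed representative of the class of $u$, and let $\cH$ be a family of functions $U\to[-1,1]$. Put
\[
R_s=\max_{u_1,\dots,u_s}\E\sup_{h\in\cH}\Big|\frac1s\sum_i\sigma_i\big(h(u_i)-h(\bar u_i)\big)\Big|.
\]
Write a vector $\xi\in\R^U$ with $\|\xi\|_1\le1$ as $\sum_u\xi_ue_{\bar u}+\sum_u\xi_u(e_u-e_{\bar u})$. Round the $M$ coordinates of the first sum towards zero, to multiples of $\delta/M$. The second sum is the mean of a random vector that equals $\sgn(\xi_u)(e_u-e_{\bar u})$ with probability $|\xi_u|$, and zero otherwise. Replace it by an average of $s$ independent copies. By symmetrization, some outcome has total error at most $\delta+2R_s$ in the seminorm $\sup_h|\sum_uh(u)\xi_u|$. This gives an explicit net of at most
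\begin{equation}\label{eq:net}
(2M/\delta+1)^M(2|U|)^s
\end{equation}
vectors, each of $\ell_1$-norm at most $3$. We apply it to the classes of Lemma~\ref{lem:classes}. An error $O(\delta)$ suffices, since $\delta$ can be rescaled.

For (i), take $U=P$, $\cH=\cG$ and $\xi_u=w(u)y_u$. For (ii), take $U=\cG$ and let $\cH$ consist of the evaluations at points of $P$. In both cases $R_s=O(\rho\sqrt{\Lambda/s})$ by~\eqref{eq:rad}. Choose $\rho=\delta^{2/(D+2)}$, so that $\rho^{-D}=\rho^2\delta^{-2}=\delta^{-\alpha}$, and $s=\lceil\delta^{-\alpha}\Lambda\rceil$. Then $R_s=O(\delta)$, and \eqref{eq:net} gives both claims.

For (iii), take $U=P$ and $\cH=\{f_+:f\in\cF\}$. The functions $u\mapsto f_+(u)-f_+(\bar u)$ are bounded by $O(\rho)$. By (ii), their covering numbers satisfy $\log N(t)=O(t^{-\alpha}\log^2(2|P|/t))$. As $\alpha<2$, Dudley's bound yields
\[
R_s=O\big(s^{-1/2}\rho^{1-\alpha/2}\log(2|P|/\rho)\big).
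\]
Choose $\rho=\delta^{\beta/D}$, so that $\rho^{-D}=\rho^{2-\alpha}\delta^{-2}=\delta^{-\beta}$, and $s=\lceil\delta^{-\beta}\Lambda^2\rceil$. Again $R_s=O(\delta)$, and \eqref{eq:net} gives the claim.
\end{proof}

\subsection{The algorithm}

The only subroutine merges and trims lists along a balanced tree.

\begin{lemma}\label{lem:list}
Let $\|\cdot\|_*$ be a seminorm with $\|y\|\le\|y\|_*\le3|y|$. Let $0\le c'\le c$ be integral, and let $\ell$ be an integer with $k/3\le\ell\le k$. One can compute a list of integer vectors $0\le x'\le c'$ of count $\ell$ such that every integer vector $0\le x\le c'$ of count $\ell$ has $\|x-x'\|_*=O(\eps k)$ for some member $x'$.

The number of steps and seminorm evaluations is polynomial in $|P|$, $\log k$ and the largest size of a $\delta/2$-separated subset of $\{y:|y|\le1\}$, where $\delta=\Omega(\eps/\log(2|P|\log 2k))$.
\end{lemma}

\begin{proof}
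Split each $c'_p$ into $O(\log k)$ integers $j$ whose subset sums are $0,1,\dots,c'_p$. Place the vectors $je_p$ at the leaves of a balanced binary tree of height $h\ge 1$, and put $\delta=\eps/h$. The list of a leaf is $\{0,je_p\}$. At an inner node, form all sums of one member from each child. Scan them in order of non-increasing count, and discard a sum $x$ if a vector already kept is within distance $\delta|x|$ of it.

Kept vectors with weight in $[2^i,2^{i+1})$ are $\delta2^i$-separated, and there are $O(\log(|P|k))$ such ranges. This gives the bound on the work.

We claim that for every subset sum $x$ of the leaves below a node of height $t$, the list of that node contains some $x'$ of at least the same count with
\[
\|x-x'\|_*\le((1+\delta)^t-1)|x|.
\]
Indeed, by induction one of the sums $x''$ formed at the node has at least the count of $x$ and error at most $\eta|x|$, where $1+\eta=(1+\delta)^{t-1}$. Since $1\in\cG$, we have $|x''|\le(1+\eta)|x|$. Trimming therefore adds at most $\delta(1+\eta)|x|$ to the error, and it does not lower the count.

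If $x$ has count $\ell$, then $|x|=O(k)$. Its representative at the root has error $O(\eps k)$, and hence count $\ell+j$ with $0\le j=O(\eps k)$. Delete the $j$ lightest points of the representative. Their weight is at most $j|x'|/\ell=O(\eps k)$. We do this for all vectors at the root with count at least $\ell$ and drop the others.
\end{proof}

\paragraph{Remote-clique.} Apply Lemma~\ref{lem:list} with $\|\cdot\|$, $c'=c$ and $\ell=k$. Return the best member of the list.

\paragraph{Remote-star.} Compute the same list. For each member $x_1$ and each $v\in P_0$, apply the lemma again after setting to zero the capacities of all $u\in P_0$ with $(Kx_1)_u<(Kx_1)_v$. Return the best solution found.

\paragraph{Remote-bipartition.} If $k^{1+1/D}<\eps^{-1}\log 2k$, try all solutions and all their bisections. Otherwise, let $\mathcal N$ be the $\eps$-net from Theorem~\ref{thm:entropy}(ii) and put $\|y\|_*=\max_{f\in\mathcal N\cup\cG}|\langle f_+,y\rangle|$. Then
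\begin{equation}\label{eq:proxy}
\|y\|_*\le3\|y\|_+,\qquad\|y\|_+\le\|y\|_*+\eps|y|.
\end{equation}
Take all the capacity outside $P_0$, and apply the lemma with $\|\cdot\|_*$ to choose the remaining points in $P_0$. To estimate $\bp^q(x)$ for a resulting solution $x$, apply the lemma with $\|\cdot\|$, $c'=x$ and $\ell=\lfloor k/2\rfloor$, and minimize
\[
\cut_x(y)=y^\top K(x-y)
\]
over this list. Return the solution with the largest estimate.

\subsection{Analysis}\label{s:analysis}

Let $x^*$ be an optimal solution of the rounded instance.

\paragraph{Remote-clique.} Some member $x$ has $\|x-x^*\|=O(\eps k)$. By~\eqref{eq:pot}, the values $\frac12x^\top Kx$ and $\frac12x^{*\top}Kx^*$ differ by $O(\eps k^2)$.

\paragraph{Remote-star.} Take $x_1$ with $\|x_1-x^*\|=O(\eps k)$, and let $v$ minimize $(Kx_1)_v$ over the points of $x^*$ in $P_0$. By~\eqref{eq:pot}, $(Kx_1)_v\ge\st^q(x^*)-O(\eps k)$. The vector $x^*$ respects the reduced capacities, so the second list contains some $x_2$ with $\|x_2-x^*\|=O(\eps k)$. Every point $u\in P_0$ of $x_2$ satisfies
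\[
(Kx_2)_u\ge(Kx_1)_u-O(\eps k)\ge(Kx_1)_v-O(\eps k).
\]
By Lemma~\ref{lem:round}(a), $\st^q(x_2)\ge\st^q(x^*)-O(\eps k)$.

\paragraph{Remote-bipartition.} For vectors of weight $O(k)$, \eqref{eq:pot} gives
\begin{equation}\label{eq:cut}
|\cut_x(y)-\cut_{x'}(y')|=O(k)\,\big(\|x-x'\|+\|y-y'\|\big).
\end{equation}
So all estimates are correct up to $O(\eps k^2)$. (For $n=k$ this is the min-bisection scheme mentioned in the introduction.) By Lemma~\ref{lem:round}(b) and~\eqref{eq:proxy}, some listed $x$ agrees with $x^*$ outside $P_0$ and has $\|x-x^*\|_+=O(\eps k)$. Let $y$ be a minimum bisection of $x$. It remains to find a bisection of $x^*$ of value at most $\cut_x(y)+O(\eps k^2)$.

Let $y'$ range over the real vectors $0\le y'\le x^*$ that agree with $y$ outside $P_0$. By the minimax theorem, with the subscript $0$ denoting restriction to $P_0$,
\[
\min_{y'}\|y-y'\|=\max_{f\in\cF}\big(\langle f,y_0\rangle-\langle f_+,x_0^*\rangle\big)\le\max_{f\in\cF}\langle f_+,x_0-x_0^*\rangle=O(\eps k).
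\]
The count of the minimizer is off by $O(\eps k)$. We correct it inside $P_0$, where weights are $O(1)$. By~\eqref{eq:cut}, we now have $\cut_{x^*}(y')\le\cut_x(y)+O(\eps k^2)$.

Finally we make $y'$ integral. Suppose that it has $j>0$ fractional coordinates. Then $2\le j\le k$, and all of them lie in $P_0$, so two of them, $u$ and $v$, are at distance $O(j^{-1/D})$. Adding $t(e_u-e_v)$ to $y'$ changes the cut by a linear function of $t$ plus $2t^2d^q(u,v)$. Move in a direction in which the linear term is not positive, until one of the two coordinates becomes integral. This costs $O(j^{-1/D})$. The total cost is
\[
O\Big(\sum_{j\le k}j^{-1/D}\Big)=O(k^{1-1/D}\log 2k)=O(\eps k^2),
\]
because small $k$ was treated separately.

\paragraph{Running time.} Put $\Lambda_0=\log(2/\eps)+\log\log4k$. By Theorem~\ref{thm:entropy} and Lemma~\ref{lem:list}, the work after rounding is $2^{O(\eps^{-\gamma}\Lambda_0^5)}$. This includes the exhaustive search, which takes about $(2|P|)^k$ steps and is used only for $k=O(\eps^{-D/(D+1)}\log(2/\eps))$. If $\log\log4k\le100\log(2/\eps)$, this is the claimed bound. Otherwise $1/\eps\le(\log4k)^{1/100}$, the exponent is $o(\log k)$, and the work is $O(k)$. This proves Theorem~\ref{thm:alg}.

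\begin{remark}\label{rem:D}
Suppose that $D$ is not fixed, and use a single class in the proof of Theorem~\ref{thm:entropy}. Then $R_s=O(\sqrt{\Lambda/s})$ in all three parts; for (iii) this is the contraction principle~\cite{LT}. The same analysis gives the running time $n\cdot O(1/\eps)^D+O(k^2)+2^{O(\eps^{-2}D^4\log^4(2/\eps))}$, with constants depending only on $q$. As $D\le\log_2n$, this is a quasi-polynomial scheme for all three problems in arbitrary metrics. For remote-clique with $q=1$, the dependence on $n$ in~\cite{ACLM} is better.
\end{remark}

\section{Hardness results}\label{s:hard}

\begin{theorem}\label{thm:hard}
Fix $q\ge1$, an integer $\lambda\ge2$ and $D=\log_2\lambda$. In metrics of doubling dimension at most $D$, each of the three problems is NP-hard and has no FPTAS unless $\mathrm P=\mathrm{NP}$. Under ETH, there is no $\eta>0$ for which it has a $(1-\eps)$-approximation algorithm with running time $2^{O(\eps^{-\gamma(D)+\eta})}n^{O(1)}$.
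\end{theorem}

A \emph{sparse system} consists of $m$ equations $\sum_{j\in C_i}y_j=b_i$ in $0/1$ variables, where $0\le b_i\le|C_i|\le5$ and each variable occurs $O(1)$ times. It is \emph{far} if every assignment violates at least $\eta_0m$ equations. For a suitable constant $\eta_0>0$, distinguishing solvable from far systems is NP-hard, and under ETH it cannot be done in time $2^{m^{1-\Omega(1)}}$.

Indeed, this holds for gap 3-SAT with bounded occurrences, by the sparsification lemma~\cite{IPZ}, the PCP theorem with quasi-linear size~\cite{Dinur} and the degree reduction of~\cite{PY}. To obtain a sparse system, write $y_\ell+y_{\bar\ell}=1$ for each pair of literals, and $y_{\ell_1}+y_{\ell_2}+y_{\ell_3}+s+s'=3$ with new variables $s,s'$ for each clause.

Fix $\theta\in[0.47,1/2)$ and put $D'=\log\lambda/\log(1/\theta)$. From now on, $\tO$, $\tilde\Omega$ and $\tilde\Theta$ hide powers of $\log m$, and $m$ is large. For each problem we give a polynomial time reduction such that a $(1-\eps)$-approximation algorithm, with
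\begin{equation}\label{eq:goal}
\eps=\tilde\Omega\big(m^{-1/\gamma(D')}\big),
\end{equation}
distinguishes solvable from far systems. Since $D'\to D$ as $\theta\to1/2$, this proves Theorem~\ref{thm:hard}.

\subsection{Perturbed tree metrics}

Consider a rooted tree with at most $\lambda$ children per node and all leaves at depth $h$. Identify a node with the set of leaves below it, and put $r=\theta^h$. For leaves $u\ne v$ whose lowest common ancestor has depth $j$, let $d_0(u,v)=\theta^j$. Give a node $a$ of depth $j\ge1$ the weight $\omega_a=\omega_j$, where $\omega_j=\theta^{(j-1)q}-\theta^{jq}$ for $j<h$ and $\omega_h=\theta^{(h-1)q}$. Summing over non-root nodes, we have
\begin{equation}\label{eq:tree}
d_0^q(u,v)=1-\sum_{a\ni u,v}\omega_a.
\end{equation}

\begin{lemma}\label{lem:perturb}
There is a constant $c_0=c_0(\theta)>0$ with the following property. Let $\Xi$ be a symmetric function on pairs of leaves with $|\Xi|\le c_0d_0^q$ and
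\[
|\Xi(u,v)-\Xi(u,v')|\le\tfrac25\,d_0^{q-1}(u,v)\,d_0(v,v')\quad\text{whenever }d_0(v,v')<d_0(u,v).
\]
Then $d=(d_0^q+\Xi)^{1/q}$ is a metric of doubling dimension at most $D$ on any set of leaves.
\end{lemma}

The inequalities in its proof have slack $\Omega(r)$, so the distances below can be rounded to $O(\log m)$ bits. Throughout, $c_1>0$ is a sufficiently small constant and $H$ is a symmetric $\pm1$ Sylvester--Hadamard matrix. For odd $L$, let $I_L$ be the set of odd integers in $[-L,L]$. We use the identity
\begin{equation}\label{eq:phi}
\varphi_L(t):=\sum_{\vartheta\text{ even},\ |\vartheta|<L}|t-\vartheta|=\tfrac12\big(t^2+L^2-\dist(t,I_L)^2\big).
\end{equation}
It holds because both sides equal $\max_{o\in I_L}(ot-o^2/2)+L^2/2$.

\subsection{Remote-clique and remote-star}

Let $M=\Theta(m)$ be a sufficiently large power of $4$, and let $N=\Theta(m)$ be a power of $\lambda$ that is sufficiently large compared to $M$. The root of the tree has two children $X_1$ and $X_2$. Below each is a complete $\lambda$-ary tree with $N$ bottom nodes, and each bottom node has a \emph{pair} of leaves. Thus $r=\Theta(m^{-1/D'})$. Lemma~\ref{lem:perturb} applies to any $\Xi$ that is $O(c_1r)$ between $X_1$ and $X_2$ and zero elsewhere. We put $k=2N$.

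\subsubsection*{Remote-clique}

Let $A\in[-1,1]^{N\times N}$, and let $\|A\|_{\infty\to1}$ be the maximum of $x^\top Ax'$ over $x,x'\in[-1,1]^N$. Label the leaves of the $i$-th pair in each half by $(i,\pm1)$, and set $\Xi((i,s),(j,t))=c_1rstA_{ij}$ on $X_1\times X_2$. By~\eqref{eq:tree},
\[
\cl^q(T)=\tfrac12\Big(k^2-\sum_a\omega_a|T\cap a|^2\Big)+c_1r\,x^\top Ax',
\]
where $x,x'\in\{0,\pm1\}^N$ record the signed number of points taken from each pair. The leaves contribute a constant to the sum, and every other level contributes least when $T$ takes one point per pair. So the optimum is a known constant plus $c_1r\|A\|_{\infty\to1}$.

To construct $A$, substitute $x=2y-1$ in the sparse system. Twice the residual of an equation is then a sum of $l\le10$ terms $u_j$, each a variable or a constant $\pm1$, and $\sum_{j<j'}(u_j-u_{j'})^2=l^2-(\sum_ju_j)^2$. Collect all these differences in an affine map $\psi$, padded with zeros to have $M$ coordinates. Each variable affects $O(1)$ coordinates. On sign vectors, $\psi$ has entries in $\{0,\pm2\}$, and $\|\psi(x)\|_2^2$ equals a constant $\tau$ minus four times the sum of the squared residuals.

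For $\xi\in\{\pm1\}^M$ and a large odd constant $L$, put
\[
t(x)=\sqrt{L/M}\,H\,\mathrm{diag}(\xi)\psi(x),\qquad F_\xi(x)=\sum_i\varphi_L(t_i(x)).
\]
Note that $\|t(x)\|_2^2=L\|\psi(x)\|_2^2$. If the system is far, then \eqref{eq:phi} gives $2F_\xi\le L\tau+ML^2-4L\eta_0m$ on all sign vectors, for every $\xi$.

If $x$ solves the system, draw $\xi$ from a $4$-wise independent family of polynomial size~\cite{ABI}. Then $\E\,t_i^4\le48L^2$. Since $\dist(t,I_L)^2\le1+t^4/L^2$, some $\xi$ in the family has $2F_\xi(x)\ge L\tau+ML^2-49M$. For large $L$, the two cases differ by $\Omega(m)$.

The function $F_\xi$ is a sum of $LM$ absolute values of affine forms, with coefficients $O(m^{-1/2})$ and constant terms $O(m^{1/2})$. Spread each constant term evenly over the same $m$ new variables. By convexity and symmetry this does not change the maximum over the cube. After scaling by $\Theta(\sqrt m)$ and padding, the coefficients form a matrix $A\in[-1,1]^{N\times N}$, and the gap in $\|A\|_{\infty\to1}$ is $\Omega(m^{3/2})$. We run the algorithm for every $\xi$ in the family. The optimum is $O(m^2)$, so the relative gap is $\Omega(r/\sqrt m)=\Omega(m^{-1/\alpha(D')})$, as required in~\eqref{eq:goal}.

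\subsubsection*{Remote-star}

Keep only one leaf of each pair in $X_2$. Write the system as $Sy=b$, padded to $M$ rows, and assign its variables to leaves in distinct pairs of $X_1$. A set $T$ defines an assignment $y$ by membership. Let $S_u$ be the column of the variable at $u$, or zero if there is none.

Let $\xi$ be a bent function, that is, a sign vector for which all entries of $H\,\mathrm{diag}(\xi)H$ are $\pm\sqrt M$. Label the points of $X_2$ by the $2M$ rows of $H$ and $H\,\mathrm{diag}(\xi)$, by their negatives, and by zero vectors. For $u\in X_1$ and $a\in X_2$ put
\[
\Xi(u,a)=c_1r\,(a^\top S_u-a^\top b/N)=O(c_1r).
\]
Then $\sum_{a\in X_2}\Xi(u,a)=0$. Let $N_j$ be the number of nodes of depth $j$ in $X_1$, and put $\kappa=\theta^q-\sum_{j=2}^{h-1}\omega_j/N_j\le\frac12$. By~\eqref{eq:tree} and Cauchy--Schwarz, the average star weight within a nonempty set $Y\subseteq X_1$ is at most $\kappa|Y|-\omega_h$. If $Y$ has one point per pair, every star has exactly this weight. Put $\tau=N+\kappa N-\omega_h$.

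If the system is solvable, take $X_2$ and one point from each pair of $X_1$, so that $y$ is a solution. Every star then has weight $\tau$.

Now let the system be far, and suppose that $\st^q(T)\ge\tau-\Delta$, where $\Delta=c_2r\sqrt M$ for a small constant $c_2$. Say that $T$ omits $j$ points of $X_2$, so that it has $N+j$ points in $X_1$. The stars centered in $X_1$ have average weight at most
\[
\kappa(N+j)-\omega_h+(N-j)+j/4\le\tau-j/4.
\]
Hence $j\le4\Delta\le\sqrt M/8$. Put $v=Sy-b$. The star centered at $a\in T\cap X_2$ has weight at most $\tau+2j+c_1r\,a^\top v$. So $|a^\top v|\le9\Delta/(c_1r)$ whenever both $a$ and $-a$ are in $T$.

At most $j$ of the $2M$ rows fail this condition. Their Gram matrix has norm at most $M+j\sqrt M\le\frac98M$, so they contribute at most $\frac98M\|v\|_2^2$ to $\sum_a(a^\top v)^2=2M\|v\|_2^2$. Some other row therefore has $(a^\top v)^2\ge\frac7{16}\|v\|_2^2\ge\frac7{16}\eta_0m$. This is a contradiction for small $c_2$. The relative gap is again $\Delta/\tau=\Omega(r/\sqrt m)$.

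\subsection{Remote-bipartition}

Here the minimizing bisection acts as an adversary who checks the equations. It checks many groups of equations at once and chooses a favorable sign for each group. This is the source of the larger gap.

Choose a power of two $G$ such that $B=\lceil m/G\rceil=\Theta(G^{D'/2})$. Then $B=\Theta(m^{D'/(D'+2)})$. We first rearrange the system so that its equations are local.

\begin{lemma}\label{lem:route}
From a sparse system one can construct a set $\sO$ and $O(\log m)$ \emph{rounds} as follows. The set $\sO$ consists of $\Theta(G)$ \emph{blocks}, each made of the same number $\tilde\Theta(B)$ of pairs; both numbers are powers of $\lambda$. A round consists of
\begin{itemize}
\item a partition of $\sO$ into sets $C_i$, and integers $0\le b_i\le|C_i|\le5$ with $\sum_ib_i=|\sO|/2$;
\item a partition of the blocks into $G$ possibly empty \emph{groups} of $O(1)$ blocks, such that each $C_i$ lies within one group $a(i)$.
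\end{itemize}
For $Y\subseteq\sO$ put $V_i=|Y\cap C_i|-b_i$. If the system is solvable, some $Y$ is \emph{exact}: it contains one element of each pair, and all $V_i$ vanish in all rounds. If the system is far, every $Y$ is \emph{bad}: in some round $\sum_iV_i^2\ge\eta_1m/\log m$, where $\eta_1>0$ is a constant.
\end{lemma}

\subsubsection*{Selecting rows of a matrix}

For a matrix $W$ with row set $\sO\cup\sF$ and for $Y\subseteq\sO$, let $\val(Y)$ be the maximum of $\sum_{u\in Y\cup\sF}|(W\zeta)_u|$ over all sign vectors $\zeta$.

\begin{lemma}\label{lem:matrix}
One can construct such a matrix $W$ and a number $\tau$ with the following properties.
\begin{enumerate}
\item[(a)] The set $\sF$ consists of $\tO(G)$ blocks of $\tO(B)$ rows. There are $\tO(G)$ \emph{light} columns and $\tO(1)$ \emph{heavy} columns.
\item[(b)] A light column has entries $\tO(G^{-1/2})$ and is constant on each block of $\sO$ or $\sF$. A heavy column has entries $\tO(G^{1/2})$ and varies by $\tO(1)$ on each block.
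\item[(c)] If $Y$ is exact, then $\val(Y)\le\tau$. If $Y$ is bad and $|Y|=|\sO|/2$, then $\val(Y)\ge\tau+\tilde\Omega(m/\sqrt B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=\lceil\log^2m\rceil$. For some odd $e=O(\log^3m)$ we can assign to the equations of a round sets $S_i\subseteq[2e]$ of size exactly $e$, such that the characters $\chi_i(x)=\prod_{j\in S_i}x_j$ are $2s$-wise independent for uniform $x\in\{\pm1\}^{2e}$. To do so, take binary vectors of length $e$, any $2s$ of which are linearly independent~\cite{ABI}, and append to each its complement.

The sum $t_i=\sum_{j\in S_i}x_j$ is odd, and $\chi_i=(-1)^{(e-t_i)/2}$. Let $\Theta$ be the set of the $e$ even integers in $(-e,e)$, and let $c_\vartheta=(-1)^{(e-\vartheta-1)/2}$. Comparing the values at $t_i=e$ and the jumps at each $\vartheta$ gives
\begin{equation}\label{eq:parity}
\chi_i=\sum_{\vartheta\in\Theta}c_\vartheta\,\sgn(t_i-\vartheta).
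\end{equation}

\emph{One mode.} A \emph{mode} is a round together with some $\vartheta\in\Theta$. Its variables are $x\in\{\pm1\}^{2e}$ and $z\in\{\pm1\}^G$. Put
\[
L=\lceil\log m\rceil,\qquad f=\frac{Hz}{L\sqrt G},\qquad g_i=t_i-\vartheta.
\]
Note that $\|f\|_2^2=G/L^2$ and $|g_i|\ge1$. Let $p=\tO(B)$ be an odd number that bounds the sum of the $b_i$ in every group. The mode has the following affine rows.
\begin{itemize}
\item Each $u\in C_i$ has the row $g_i+f_{a(i)}$.
\item For each $i$, the set $\sF$ receives $b_i$ copies of each of these rows: $g_i-f_{a(i)}$; the rows $2(t_i-\vartheta')$ for $\vartheta'\in\Theta\setminus\{\vartheta\}$; and the rows $2(x_j-x_{j'})$ for $j<j'$ in $S_i$.
\item For each group $a$, the set $\sF$ receives the $p$ rows $f_a-\vartheta'/(2p)$, with $\vartheta'$ even and $|\vartheta'|<p$.
\end{itemize}
We compute the sum of the absolute values of the rows in $Y\cup\sF$. We use \eqref{eq:phi} and the identities
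\[
\sum_{j<j'\in S_i}|2(x_j-x_{j'})|=e^2-t_i^2,\qquad |g+f|+|g-f|=2|g|+2(|f|-|g|)_+.
\]
With $\tau_0=e^2|\sO|+pG(L^{-2}+\frac14)$, the sum equals
\begin{equation}\label{eq:payoff}
\tau_0+\sum_iV_i|g_i+f_{a(i)}|+2\sum_ib_i\big(|f_{a(i)}|-|g_i|\big)_+-\frac1{4p}\sum_a\dist(2pf_a,I_p)^2.
\end{equation}
If $|f_a|\ge1$, the term subtracted for group $a$ is $p(|f_a|-\frac12)^2\ge2p(|f_a|-1)$. So for exact $Y$, the value \eqref{eq:payoff} is at most $\tau_0$. On the other hand, for any $Y$ and whenever $\|f\|_\infty\le\frac12$, it is at least
\begin{equation}\label{eq:linear}
\tau_0-G+\sum_iV_i|g_i|+\sum_iV_i\,\sgn(g_i)f_{a(i)}.
\end{equation}

\emph{Detecting a bad set.} Let $Y$ be bad with $|Y|=|\sO|/2$, and fix a round that witnesses this. Draw $\vartheta$ and $x$ uniformly, and put
\[
v_a=\sum_{i:\,a(i)=a}V_i\chi_i(x),\qquad \hat v=Hv/\sqrt G.
\]
Every coordinate of $v$ or $\hat v$ is a combination of the $\chi_i$ whose coefficient vector has Euclidean norm $\tO(\sqrt B)$. By Khintchine's inequality for the $2s$-th moment, there is $Q=\tO(\sqrt B)$ such that all these coordinates lie in $[-Q,Q]$, except with probability $m^{-\omega(1)}$.

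When they do, draw $z$ with independent coordinates and mean $c_\vartheta\hat v/Q$. Otherwise draw $z$ uniformly. In the first case $f$ has mean $c_\vartheta v/(QL)$. By Hoeffding's inequality, $\|f\|_\infty\le\frac12$ except with probability $m^{-\omega(1)}$. All quantities are polynomially bounded, so the exceptional events change expectations by $o(1)$.

The first sum in \eqref{eq:linear} has mean zero, because $\E|g_i|$ does not depend on $i$ and $\sum_iV_i=0$. By~\eqref{eq:parity}, the second has mean
\[
\frac{\E\|v\|_2^2}{eQL}-o(1)=\frac{\sum_iV_i^2}{eQL}-o(1)=\tilde\Omega(m/\sqrt B).
\]
This dominates $G$. Hence, in some mode, \eqref{eq:payoff} reaches $\tau_0+\tilde\Omega(m/\sqrt B)$.

\emph{Combining the modes.} Give each of the $J=\tO(1)$ modes $\mu$ its own variables, including one more that multiplies its constant terms. The sum of the absolute values of its rows in $Y\cup\sF$ becomes a seminorm $N_\mu$. The maximum of $N_\mu$ over the solid cube is the maximum of~\eqref{eq:payoff}. Let the row of $u\in\sO$ be the sum of its rows over all modes.

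Replace each variable $j$ by $(\zeta_j-\zeta_j')/2$, where $\zeta_j$ and $\zeta_j'$ are signs. Put $\rho_j=G^{-1/2}$ for the $z$-variables, whose columns are light, and $\rho_j=1$ for the others, whose columns are heavy. Define
\[
s_\mu=\sum_{j\text{ in mode }\mu}\rho_j(2+\zeta_j+\zeta'_j),\qquad \bar s=\sum_\mu s_\mu.
\]
There are $\tO(m)$ rows and variable $j$ has coefficients $\tO(\rho_j)$. So $N_\mu\le\Gamma s_\mu$ for an integer $\Gamma=\tO(m)$. Let $s_{\max}=\tO(\sqrt G)$ be the largest possible value of $\bar s$. Add to $\sF$ exactly $\Gamma$ copies of the row $J(s_{\max}-\bar s)$ and of each row $2s_\mu-\bar s$.

Let $\nu$ be a mode with largest $s_\nu$. Then
\[
\sum_\mu|2s_\mu-\bar s|=J\bar s-\min\{4(\bar s-s_\nu),\,2\bar s\}\le J\bar s-2(\bar s-s_\nu).
\]
The sum of the absolute values of all rows in $Y\cup\sF$ is therefore at most $N_\nu+\Gamma Js_{\max}$. Equality holds when $\zeta_j=\zeta_j'=-1$ in all other modes. A last heavy column carries the constant terms of the new rows; by symmetry its sign may be taken positive. Thus $\val(Y)$ is $\Gamma Js_{\max}$ plus the maximum of \eqref{eq:payoff} over all modes and signs. This proves (c) with $\tau=\tau_0+\Gamma Js_{\max}$.

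For (a) and (b), form blocks of $\sF$ according to mode, group and type of row, and cut the rows added last into blocks of $B$ identical rows.
\end{proof}

\subsubsection*{The metric space}

Replace $W$ by $\frac12(W,-W)$, so that all row sums vanish. Replace each light column by a block of $B$ equal columns and each heavy column by $G$ such blocks, dividing the entries by the number of copies. None of this changes $\val$. Call the new column set $\sC$. All entries are now $\tO(\sqrt G/m)$, and each column varies by $\tO(1/m)$ on each block of rows.

Let $\cU$ be a tree whose first two levels are binary and lead to four \emph{parts}. The leaves of three parts are $\sO$, $\sF$ and $\sC$. The fourth has a single leaf $\sZ$. In the full tree, two binary levels lead to four \emph{branches}, numbered $0,\dots,3$. Each branch continues as a path down to a large constant depth $j_0$, where a copy of $\cU$ is attached.

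We arrange that the blocks are the nodes at some depth $h_1$ in the first three parts, with $\lambda^{h_1}=\tilde\Theta(G)$ and $\lambda^{h-h_1}=\tilde\Theta(B)$. Within $\sO$, nodes of equal depth have equally many children, and the pairs are the nodes of depth $h-1$. Then $r=\tilde\Theta(m^{-1/D'})$, and our choice of $G$ gives $\theta^{h_1}=\tilde\Theta(r\sqrt G)$. So for some $\kappa=\tilde\Theta(rm)$, the entries of $\kappa W$ are at most $c_1\theta^{h_1}$ in absolute value, and its columns vary by at most $c_1r$ on each block of rows.

Place one point at every leaf of $\sO\cup\sF\cup\sC$ in branch $0$, and two points at every such leaf in the other branches. The points of $\sO$ in branch $0$ are \emph{optional}, and all other points are \emph{fixed}. In each branch, place $(|\sO|+|\sF|+|\sC|)\log m+O(1)$ fixed points at $\sZ$. Choose their number so that the branch has an even number of points once half of the optional points are removed. Put $k=n-|\sO|/2=\tO(m)$.

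Let $e_0,\dots,e_3\in\R^3$ be unit vectors with pairwise inner products $-\frac13$, so that their sum is zero. Map each point $u$ in branch $i$ to a vector $\Phi(u)$ with the following coordinates.
\begin{itemize}
\item For each node $a$ of depth $1,\dots,j_0$: the number $\sqrt{\omega_a/2}$ if $u\in a$, and zero otherwise.
\item For each non-root node $a$ of $\cU$: the vector $\sqrt{\omega_a/2}\,e_i$ if $u$ lies in a copy of $a$, and zero otherwise.
\item The number $c_1\phi(u)$. Here $\phi=1$ on branches $0,1$ and $\phi=-1$ on branches $2,3$, except that $\phi=0$ on $\sO$ in branch $0$ and $\phi=2$ on $\sO$ in branch $1$.
\end{itemize}
Define
\[
d^q(u,v)=\|\Phi(u)-\Phi(v)\|_2^2+\kappa W_{uv},
\]
where the last term is present only between a row and a column in branch $0$.

We check Lemma~\ref{lem:perturb}. The difference $d^q-d_0^q$ has three terms. The first occurs only between different branches, and equals $\frac13\sum_a\omega_a$ over the nodes of $\cU$ whose copies contain both $u$ and $v$. It is at most $\theta^{j_0q}/3$, and it changes by at most $\frac13d_0^q(v,v')$ when $v$ is replaced by $v'$ with $d_0(v,v')<d_0(u,v)$. The other two terms are $c_1^2(\phi(u)-\phi(v))^2$ and $\kappa W_{uv}$. They are $O(c_1)$, they vanish within a part, and they change by $O(c_1)d_0(v,v')$. So the lemma applies if we first take $j_0$ large and then $c_1$ small. If zero distances are not wanted, hang a long path and a binary tree below each leaf; this separates coincident points at negligible cost.

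Encode a bisection of a $k$-set $T$ by signs $\sigma_u$ that sum to zero. Since the rows of $W$ sum to zero, for any $T$ containing the points of $\sC$ in branch $0$ we have
\begin{equation}\label{eq:bis}
2\,\cut(\sigma)=\underbrace{k\sum_{u\in T}\|\Phi(u)\|_2^2-\Big\|\sum_{u\in T}\Phi(u)\Big\|_2^2}_{q(T)}+\Big\|\sum_{u\in T}\sigma_u\Phi(u)\Big\|_2^2-\kappa\sum_{u,v}\sigma_uW_{uv}\sigma_v,
\end{equation}
where the last sum runs over the rows $u$ and columns $v$ in $T$. For every $k$-set, the same formula without the last term holds up to $o(k^2)$, because $\kappa W$ has entries $o(1)$.

\begin{lemma}\label{lem:force}
Replacing an optional point of a $k$-set by a missing fixed point does not decrease $\bp^q$.
\end{lemma}

\begin{proof}
Let $o$ be the optional point, $u$ the fixed point and $T'$ the new set. Let $\bar\Phi$ be the average of $\Phi$ over the four copies of $\sZ$. All but $o(k)$ points lie at these copies, so $T'$ has centroid $\bar\Phi+o(1)$.

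A random bisection of $T'$ has $\E\|\sum_v\sigma_v\Phi(v)\|_2^2=O(k)$. By~\eqref{eq:bis}, a minimum bisection has $\|\sum_v\sigma_v\Phi(v)\|_2=o(k)$, so both of its sides have centroid $\bar\Phi+o(1)$. By symmetry, $\|\Phi(v)-\bar\Phi\|_2^2$ is a constant plus $c_1^2\phi(v)^2$. Putting $o$ in the place of $u$ therefore lowers this cut by $\frac k2(c_1^2\phi(u)^2-o(1))>0$.
\end{proof}

We may thus assume that $T$ consists of all fixed points and a set $Y\subseteq\sO$ with $|Y|=|\sO|/2$. The only terms of $q(T)$ that depend on $Y$ are $-\frac{\omega_a}2(2|a|-|Y\cap a|)^2$, for the nodes $a$ within $\sO$. Their sum over the leaves is constant. On each higher level, their sum is largest when $Y$ has one element of each pair. Let $q_0$ be the value of $q(T)$ in that case. For exact $Y$, \eqref{eq:bis} and Lemma~\ref{lem:matrix} give
\begin{equation}\label{eq:yes}
2\,\bp^q(T)\ge q_0-\kappa\tau.
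\end{equation}

Now let $Y$ be bad. Choose signs on $Y\cup\sF\cup\sC$ in branch $0$ that attain $\val(Y)$. Order the leaves of $\cU$ from left to right, with $\sZ$ last. Each leaf other than $\sZ$ has two points in branch $1$, so its signs can sum to $0$ or $\pm2$. We can therefore choose these signs so that all prefix sums stay within $1$ of those in branch $0$. Copy them to branches $2$ and $3$. Finally, choose the signs at $\sZ$ so that each branch sums to zero.

In $\sum_u\sigma_u\Phi(u)$, the coordinates of the first kind now vanish and the last coordinate is $O(1)$. For a node $a$ of $\cU$, the signs below it have the same sum in branches $1,2,3$, and their sum in branch $0$ differs from this by at most $2$. As $e_0+\dots+e_3=0$, this node contributes at most $2\omega_a$ to the squared norm. The squared norm is thus
\[
O\Big(\sum_{j\le h}(\lambda\theta)^j\Big)=\tO(1+rm).
\]
By~\eqref{eq:bis} and Lemma~\ref{lem:matrix},
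\begin{equation}\label{eq:no}
2\,\bp^q(T)\le q_0-\kappa\tau-\tilde\Omega(rm^2/\sqrt B)+\tO(1+rm).
\end{equation}
The last term is negligible, because $B\le m$ and $r=\tilde\Omega(m^{-1.1})$. The optimum is $\tO(m^2)$, so the relative gap between \eqref{eq:yes} and \eqref{eq:no} is
\[
\tilde\Omega(r/\sqrt B)=\tilde\Omega\Big(m^{-\frac1{D'}-\frac{D'}{2(D'+2)}}\Big)=\tilde\Omega\big(m^{-1/\beta(D')}\big).
\]
Run the approximation algorithm with $\eps$ below this gap, apply Lemma~\ref{lem:force} until all fixed points are present, and test whether the resulting $Y$ is bad. It is not bad if the system is solvable, and it is bad if the system is far. This establishes~\eqref{eq:goal} and completes the proof of Theorem~\ref{thm:hard}.

\appendix
\section{Deferred proofs}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
Take any $k$-set $S$ and let $z$ be the center of its minimum star, so that $\sum_{u\in S}r_u^q\le2\,\cl^q(S)/k$. Rescale so that the $k$ largest values $r_u^q$ sum to $k$. Since $w(u)\le2^{q-1}(1+r_u^q)$, the weight bound follows.

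Let $A$ consist of the $\lfloor k/2\rfloor$ points farthest from $z$, so that $\sum_{a\in A}r_a^q\ge k/3$. Let $A'\subseteq S\setminus A$ have $\lceil k/2\rceil$ points. By~\eqref{eq:tri},
\[
\cl^q(A\cup A')\ge\sum_{a\in A,\,u\in A'}(2^{1-q}r_a^q-r_u^q)\ge2^{-q}k^2/3-\cl^q(S).
\]
So the remote-clique optimum is $\Omega(k^2)$.

The other two bounds follow by comparison, as in~\cite{CEM}. Routing every pair through the center of a star gives $\cl^q(T)=O(k)\,\st^q(T)$. Routing every pair on one side of a bisection through a random point on the other side gives $\cl^q(T)=O(\bp^q(T))$, for even and odd $k$ alike.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $T$ be a $k$-set or a solution. It has weight $O(k)$, so it contains a point $o$ of weight $O(1)$, and the star at $o$ has value $O(k)$. By~\eqref{eq:tri}, the star at $u$ has value at least $2^{1-q}kr_u^q-O(k)$. Hence minimum stars are centered within distance $O(1)$ of $z$, which proves (a).

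Rounding moves $u$ by at most $2\eps(1+r_u)$, and so changes $d^q(u,v)$ by $O(\eps)(w(u)+w(v))$. Summing, a clique or a bisection changes by $O(\eps k^2)$, and a star whose center has weight $O(1)$ changes by $O(\eps k)$. Lemma~\ref{lem:center} gives the first claim.

If the capacity outside $P_0$ exceeded $k/2$, some solution would have weight at least $kR_0^q/2$. This is impossible for large $R_0$. Finally, suppose that a solution has unused capacity at $p\notin P_0$, and replace $o$ by $p$. In any bisection the opposite side has at least $k/3$ points. By~\eqref{eq:tri}, the cut grows by at least $2^{1-q}R_0^qk/3-O(k)$, which is positive for large $R_0$. So the solution was not optimal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
Put $s(u,v)=d(u,v)/((1+r_u)(1+r_v))\in[0,1]$. Then $g_v(u)=s(u,v)^q$, and $t\mapsto t^q$ is $q$-Lipschitz on $[0,1]$. The triangle inequality gives
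\[
|s(u,v)-s(u',v)|\le\frac{2d(u,u')}{1+r_u},\qquad
\Big|\frac1{1+r_u}-\frac1{1+r_{u'}}\Big|\le\frac{d(u,u')}{1+r_u},\qquad
\Big|s(u,v)-\frac1{1+r_v}\Big|\le\frac1{1+r_u}.
\]
By the last inequality, the points with $r_u>1/\rho$ can form one class. The other points lie in $O(\log(2/\rho))$ shells. Split shell $j$ into cells of radius $\rho2^j$ and apply the first two inequalities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
Choose $c_0<1/5$ with $(1+c_0)\theta<(1-c_0)/2$. We have $(1-c_0)d_0\le d\le(1+c_0)d_0$. Since $d_0$ is an ultrametric, the two longest sides of any triangle are equal under $d_0$. So the only triangle inequality that does not follow from these bounds concerns a long side when $d_0(v,v')<d_0(u,v)=d_0(u,v')$. In that case the mean value theorem gives
\[
|d(u,v)-d(u,v')|\le\frac{2}{5(1-c_0)}\,d_0(v,v')\le\tfrac12d_0(v,v').
\]
This is less than $d(v,v')$ if $v\neq v'$.

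Now consider a ball of radius $R$ that contains at least two leaves. Let the lowest node containing it have depth $j$. Then $R\ge(1-c_0)\theta^j$. Each of the at most $\lambda$ children of this node has diameter at most $(1+c_0)\theta^{j+1}<R/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:route}]
Use \emph{positions} $p\in\{0,1\}^g$ with $8m\le2^g<16m$. Give each equation an aligned interval of eight positions, and place fresh copies of its variables there. Let $\pi$ be a permutation that cycles through the copies of each variable and fixes unused positions.

By the Bene\v{s} network~\cite{Benes}, we can write $\pi=\pi_{2g}\circ\dots\circ\pi_1$ in polynomial time, where each $\pi_\ell$ changes only one fixed coordinate $j(\ell)$. Introduce variables $y_{\ell,p}$ with $\ell$ taken modulo $2g$. Round $0$ consists of the original equations on the $y_{0,p}$. Round $\ell\in\{1,\dots,2g\}$ consists of the equations
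\[
y_{\ell-1,p}+y_{\ell,\pi_\ell(p)}=1.
\]
The first $\log_2G$ bits of $p$ determine the block of $y_{\ell,p}$. In round $0$ each block is a group. In round $\ell$, blocks that differ only in coordinate $j(\ell)$ share a group.

Add unused variables and blocks to reach powers of $\lambda$, and spread the new blocks evenly over the groups. Pair each variable $y$ with a new variable $\bar y$ in the same block. To each equation $\sum_Cy=b$ add, in the same round, the equation $\sum_C\bar y=|C|-b$. For each pair not yet used in a round, add $y+\bar y=1$. Every round now partitions $\sO$, and its right-hand sides sum to $|\sO|/2$.

A solution of the original system propagates through the rounds, with an even number of complementations, to an exact set. Conversely, suppose that $Y$ violates $t$ equations in total. The routes of different positions use different equations, so $y_{0,p}=y_{0,\pi(p)}$ for all but $t$ positions. Reading each original variable from its first copy then violates $O(t)$ original equations. If the system is far, then $t=\Omega(m)$, and some round has $\Omega(m/\log m)$ violations.
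\end{proof}

\end{document}
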